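\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}

\begin{document}

\title[Maximal number of long APs]{On the maximal number of long arithmetic progressions in subsets of $\Z/p\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k \geq 3$ and $\alpha \in [0,1]$. By work of Croot and of Candela and Sisask,
\[ \max_{\substack{A \subseteq \Z/p\Z \\ |A| = \lfloor \alpha p\rfloor}} \frac{\#(\mbox{$k$-term arithmetic progressions in $A$})}{p^2}\]
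converges along the primes to a limit $M_k(\alpha)$. We prove that there is a constant $c>0$, the same for every $k$, such that
\[ M_k(\alpha) = \alpha^2/(k-1) \]
whenever $\alpha \leq c$. Indeed, for large $p$ intervals are exactly extremal in this range, and every extremal set comes from the integers. This was previously known only below a density depending on $k$. The proof rests on an inverse theorem for sets with many $k$-term progressions, again with constants independent of $k$. We also show that $M_k(\alpha)/\alpha^2$ is nondecreasing on $(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

How many arithmetic progressions of length $k$ ($k$APs) can a set of given density contain? The theorem of Szemer\'edi \cite{sz}, together with the averaging argument of Varnavides \cite{varnavides}, shows that such a set always contains a positive proportion of all $k$APs. The least possible proportion is poorly understood. Here we study the greatest possible proportion, and our concern is what happens when the progressions are long.

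If $A$ is a finite subset of an abelian group, let $T_k(A)$ be the number of pairs $(x,d)$ such that $x, x+d, \dots, x+(k-1)d$ all lie in $A$. We allow $d = 0$. Write $M_k(n)$ for the largest value of $T_k(A)$ over sets of $n$ integers and, for $N$ prime, write $M_k(n,N)$ for its largest value over subsets of $\Z/N\Z$ of size $n$. The first of these quantities was found by Green and Sisask \cite{gs} for $k=3$, and by Bhattacharya, Ganguly, Shao and Zhao \cite{bgsz} in general.

\begin{proposition}[\cite{bgsz,gs}]\label{integers}
We have $M_k(n) = T_k(\{1,\dots,n\}) = n_1^2 + \dots + n_{k-1}^2$, where the $n_i$ are integers which sum to $n$ and differ by at most one.
\end{proposition}

Modulo $N$ there is no ordering to exploit, and a dense set may gain progressions by wrapping around. It follows from a theorem of Croot \cite{croot} when $k = 3$, and from the transference theorem of Candela and Sisask \cite{cs} in general, that
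\[ M_k(\alpha) := \lim_{\substack{N \rightarrow \infty \\ N \text{ prime}}} \frac{M_k(\lfloor \alpha N\rfloor, N)}{N^2} \]
exists. Green and Sisask proved that $M_3(n,N) = M_3(n)$ when $n/N$ is small enough. Their method was extended in \cite[Theorem 2.4]{bgsz} to give $M_k(n,N) = M_k(n)$ for $n \leq c_k N$.

The constant $c_k$ supplied by that method tends to zero very rapidly. One splits $A$ into pieces of small doubling and rectifies each piece. As there are only about $n^2/k$ progressions to begin with, the splitting has to be more and more accurate as $k$ grows, and the doubling constants grow accordingly. So at a fixed positive density these results apply to only finitely many $k$. Lewko's recent Szemer\'edi--Trotter theorem for arbitrary fields \cite{lewko}, applied to $\{0,\dots,k-1\} \times A$, does give $M_k(n,N) = O(n^2/k + n)$ up to an absolute density, but this determines only the order of magnitude.

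We obtain the exact answer in a range of densities which does not shrink with $k$.

\begin{theorem}[Maximal number of $k$APs modulo a prime]\label{mainthm}
There is an absolute constant $c > 0$ such that the following holds for every $k \geq 3$. If $N \geq N_0(k)$ is prime and $n \leq cN$, then $M_k(n,N) = M_k(n)$. Moreover, each subset of $\Z/N\Z$ attaining this maximum is an affine image of a set of $n$ integers which has $M_k(n)$ progressions of length $k$.
\end{theorem}

\begin{corollary}\label{maincor}
If $\alpha \leq c$ then $M_k(\alpha) = \alpha^2/(k-1)$ for all $k \geq 3$.
\end{corollary}

Most of the work goes into the following inverse theorem.

\begin{theorem}[Sets with many $k$APs]\label{inverse}
For each $\epsilon > 0$ there is a $K$, depending on $\epsilon$ alone, such that the following holds. Let $k \geq 3$, let $N$ be prime, and let $A \subseteq \Z/N\Z$ have size $n \leq N/K$. Then there is a set $A' \subseteq A$ with $|A' - A'| \leq Kn$ and
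\[ (k-1)T_k(A) \leq n|A'| + \epsilon n^2 + o(N^2). \]
\end{theorem}

Here and below, $o(\cdot)$ refers to the limit $N \rightarrow \infty$ with $k$ and the other parameters fixed, and is uniform in the set. Thus a set of small positive density which has a proportion $\theta$ of the maximal number of $k$APs has a proportion almost $\theta$ of its elements in a set of bounded doubling, however large $k$ is. This may be viewed as a structural Szemer\'edi--Trotter theorem for the product of a progression with a dense subset of $\Z/N\Z$. Structural questions about products in the real plane are studied in \cite{dss,ss}.

The idea is to pass to a model in which a progression can be perturbed continuously. There we show that a typical $k$AP runs through dense clumps of $A$ which are far from the rest of $A$. This forces it to be essentially determined by two consecutive clumps, and the factor $k-1$ then appears as a Jacobian.

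We do not find the best value of $c$, even for $k = 3$. In \S\ref{remarks} we prove that $M_k(\alpha)/\alpha^2$ is nondecreasing, so that for each $k$ the formula of Corollary \ref{maincor} holds up to a single threshold and fails beyond it.

Throughout, $N$ is a prime and $C$ is an absolute constant which need not be the same at each occurrence. We write $|\cdot|$ for cardinality or Lebesgue measure, and $\|\cdot\|$ for distance to the nearest integer.

\section{Progressions in sets of integers}

We include a short proof of Proposition \ref{integers} for completeness.

\begin{proof}[Proof of Proposition \ref{integers}]
Cut $A \subseteq \Z$, from left to right, into blocks of sizes $n_1,\dots,n_{k-1}$. Let $x_0 < \dots < x_{k-1}$ be a progression in $A$, with $x_j$ in block $b(j)$. If $j \geq 1$ is the least index with $b(j) \leq j$, then $b(j-1) = b(j) = j$. A pair of elements of block $j$ can serve as $(x_{j-1},x_j)$ for only one progression, so
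\[ T_k(A) \leq n + 2\sum_i \binom{n_i}{2} = \sum_i n_i^2. \]
Progressions in $\{1,\dots,n\}$ correspond to pairs $(x_0,x_{k-1})$ which are congruent modulo $k-1$, and there are exactly $\sum_i n_i^2$ of these.
\end{proof}

The formula gives $M_k(n) - M_k(n-1) = 2\lceil n/(k-1)\rceil - 1 \geq n/(k-1)$. We shall use the resulting estimates
\begin{equation}\label{Mk}
\frac{n^2}{k-1} \leq M_k(n) \leq \frac{n^2}{k-1} + n, \qquad M_k(n) - M_k(n-t) \geq \frac{tn}{2k} \quad (0 \leq t \leq n).
\end{equation}
Note also that a set of integers in $[-N/5,N/5]$ acquires no new progressions on being reduced modulo $N$, since $|x - 2y + z| < N$ for any three of its elements. Hence $T_k(B) \leq M_k(|B|)$ for every $B \subseteq \Z/N\Z$ with an affine image in this interval.

\section{A continuous model}

Fix $k \geq 3$. Indices $i,j$ will range over $\{0,\dots,k-1\}$. Put $u_j := j/(k-1)$, and for $v = (a,b) \in \R^2$ set
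\[ L_j v := (1-u_j)a + u_j b. \]
So $(L_jv)_j$ is the real progression from $a$ to $b$. Write $\|v\|_\infty := \max(|a|,|b|) = \max_j |L_jv|$ and $Q_r := [-r,r]^2$. For $i \neq j$ and measurable $E,E' \subseteq \R$ we have
\begin{equation}\label{jacobian}
|\{v \in \R^2 : L_iv \in E,\ L_jv \in E'\}| = \frac{|E||E'|}{|u_i - u_j|}.
\end{equation}

\begin{definition}[$k$-systems]
A $k$-system consists of a compact metric space $X$ with a Borel probability measure $\mu$, a continuous, measure-preserving and ergodic action $x \mapsto x+t$ of $\R$ on $(X,\mu)$, and a Borel probability measure $\lambda$ on $X^k$, such that
\begin{enumerate}
\item under $\lambda$, any two coordinates of $\omega = (x_0,\dots,x_{k-1})$ have joint law $\mu \times \mu$;
\item for each $v \in \R^2$, the map $\omega \mapsto \omega + v := (x_j + L_jv)_j$ preserves $\lambda$.
\end{enumerate}
\end{definition}

The basic example is the circle $\T = \R/\Z$, with $\lambda$ the law of a random $k$AP. To model arbitrary subsets of $\Z/N\Z$ we need nilmanifolds, which will appear in this section only. We quote the periodic forms, due to Candela and Sisask \cite[\S 5 and Theorem 4.1]{cs}, of the regularity and counting lemmas of Green and Tao \cite{gt}. The terminology is that of \cite{cs}; in particular $G$ is connected and simply connected, and filtrations have $G_0 = G_1 = G$.

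\begin{theorem}[Regularity and counting]\label{regularity}
\textup{(i)} Let $s \geq 1$ and $\eta > 0$, and let $\mathcal{F}$ be a growth function. For every large enough prime $N$ and every $f : \Z/N\Z \rightarrow [0,1]$ there are $M = O_{s,\eta,\mathcal{F}}(1)$ and a decomposition
\[ f(x) = F(g(x)\Gamma) + f_{\mathrm{sml}}(x) + f_{\mathrm{unf}}(x) \]
with $\|f_{\mathrm{sml}}\|_2 \leq \eta$ and $\|f_{\mathrm{unf}}\|_{U^{s+1}} \leq 1/\mathcal{F}(M)$. Here $G/\Gamma$ is a filtered nilmanifold of degree at most $s$ and complexity at most $M$, the function $F : G/\Gamma \rightarrow [0,1]$ has Lipschitz norm at most $M$, and $g$ is an $\mathcal{F}(M)$-irrational polynomial sequence which is $N$-periodic modulo $\Gamma$.

\textup{(ii)} Fix a filtered nilmanifold $G/\Gamma$. Let $g_N$ be polynomial sequences which are $N$-periodic modulo $\Gamma$ and $q_N$-irrational, where $q_N \rightarrow \infty$. For uniform $x,d \in \Z/N\Z$, the law of $g_N(x)\Gamma$ converges weakly to Haar measure on $G/\Gamma$, and the law of $(g_N(x+jd)\Gamma)_j$ converges weakly to Haar measure $\lambda_0$ on the Leibman nilmanifold $G^{\Phi}/\Gamma^{\Phi}$ of the translation-invariant system $\Phi = (x+jd)_j$.
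\end{theorem}

All we need about $G^\Phi \leq G^k$ is that, by its definition, it contains $(h^{t+jt'})_j$ for all $h \in G$ and $t,t' \in \R$.

\begin{proposition}[Transference]\label{transfer}
Let $\eta > 0$, and suppose that a set $A_N \subseteq \Z/N\Z$ is given for each of infinitely many primes $N$. After passing to a subsequence, one can find a $k$-system and an open set $A \subseteq X$ with the following property. For each Borel set $B \subseteq X$ there are functions $h_N : \Z/N\Z \rightarrow [0,1]$ such that
\begin{multline*}
\Big| \E_{x,d} \prod_{i \in I} 1_{A_N}(x+id)\prod_{j \in J} h_N(x+jd) \\
- \int \prod_{i \in I} 1_A(x_i) \prod_{j \in J} 1_B(x_j)\, d\lambda \Big| \leq \eta
\end{multline*}
for all large $N$ and all disjoint sets of indices $I,J$.
\end{proposition}

\begin{proof}
Say that $N$ has type $(M,q)$ if $1_{A_N}$ has a decomposition as in Theorem \ref{regularity} (i) with $s = k-2$, with $\eta/4k$ in place of $\eta$, and with $q$ in place of $\mathcal{F}(M)$. There is an $M$ such that, for every $q$, infinitely many of our primes have type $(M,q)$. Otherwise we could choose $\mathcal{F}$ so that for each integer $M$ only finitely many have type $(M,\mathcal{F}(M))$, contrary to that theorem.

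There are finitely many filtered nilmanifolds of complexity at most $M$. Using this and the Arzel\`a--Ascoli theorem, we pass to a subsequence along which $G/\Gamma$ is fixed, $q \rightarrow \infty$, and the Lipschitz functions converge uniformly to some $F$. Let $g_N$ be the polynomial sequences. Any two coordinates are independent and Haar distributed under $\lambda_0$, because $x+id$ and $x+jd$ are independent and uniform when $N > k$.

Take $X := G/\Gamma \times \T$ with Haar measure, and let $\lambda$ be the product of $\lambda_0$ with Haar measure on $\T^k$. Let $\R$ act by a one-parameter subgroup of $G \times \R$ whose image in the torus $G/[G,G]\Gamma \times \T$ is dense. This action is ergodic by a theorem of L.~Green \cite{lgreen}, and we have a $k$-system. Identifying $\T$ with $[0,1)$, put $A := \{(y,u) : 0 < u < F(y)\}$.

Given $B$, choose a continuous $H : G/\Gamma \rightarrow [0,1]$ within $\eta/4k$ in $L^1$ of $y \mapsto \int 1_B(y,u)\,du$, and set $h_N(x) := H(g_N(x)\Gamma)$. By the generalised von Neumann inequality, replacing each $1_{A_N}$ by $F(g_N(\cdot)\Gamma)$ changes the average over $x,d$ by at most $\eta/4 + o(1)$. The new average tends to $\int \prod_{I} F(y_i) \prod_{J} H(y_j)\,d\lambda_0$, which is within $\eta/4$ of the stated integral.
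\end{proof}

\section{Scales and rich progressions}\label{scales}

Fix a $k$-system and an open set $A \subseteq X$ of measure $\alpha > 0$. For $x \in X$ write
\[ A_x := \{t \in \R : x + t \in A\}, \qquad m(x,r) := |A_x \cap [-r,r]|. \]
For $E \subseteq X^k$ write $E_\omega := \{v \in \R^2 : \omega + v \in E\}$. The invariance of $\lambda$ gives
\begin{equation}\label{average}
\int |E_\omega \cap Q_T|\, d\lambda(\omega) = 4T^2\lambda(E).
\end{equation}
As in Calder\'on's transference principle, this lets us bound $\lambda(E)$ by arguments in the plane.

Let $\gamma \in (2\alpha,1]$ and $\delta \in (0,1)$ be parameters. Define $R(x)$ to be the least number $2^\ell$, $\ell \in \Z$, such that $m(x,r) \leq \gamma r$ for all $r \geq 2^\ell$, with $R(x) = 0$ if every $\ell$ has this property. Then $R(x) > 0$ on $A$. By the ergodic theorem $m(x,r)/r \rightarrow 2\alpha$ almost everywhere, so $R(x)$ is almost everywhere finite. We discard the null set where it is not from any set whose measure we are bounding. Put
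\[ A^* := \{x : m(x,r) > \gamma r/3 \mbox{ for some } r > 0\}. \]
This set is open, and the maximal ergodic theorem gives
\begin{equation}\label{maximal}
\mu(A^*) \leq 12\alpha/\gamma.
\end{equation}
If $0 < R(x) < \infty$, there is an $r \geq R(x)/2$ with $m(x,r) > \gamma r$. For $|t| \leq R(x)$ we then have $m(x+t,3r) > \gamma r$, and so $x + t \in A^*$.

For $\omega \in X^k$ let $R(\omega)$ be the $\lceil \delta k\rceil$th largest of the numbers $R(x_j)$. Call $j$ \emph{light} for $\omega$ if $R(x_j) \leq R(\omega)$. Fewer than $\delta k$ indices fail to be light, and
\begin{equation}\label{light}
m(x_j,r) \leq \gamma\max(r,R(\omega)) \qquad \mbox{for light $j$ and all $r > 0$.}
\end{equation}
Let $W$ be the set of $k$-tuples with at least $\delta k$ coordinates in $A^*$. By the previous paragraph, $\omega + Q_{R(\omega)} \subseteq W$ whenever $R(\omega) > 0$.

We use the Vitali selection procedure in the following form. Suppose that $\rho$ is a positive function, taking finitely many values, on a bounded set $U \subseteq \R^2$. Pick $v \in U$ with $\rho(v)$ maximal, delete $v + Q_{\rho(v)}$ from $U$, and repeat. The points picked form a finite set $V$, which we call a \emph{$\rho$-net} for $U$. Distinct $v,v' \in V$ satisfy $\|v - v'\|_\infty > \max(\rho(v),\rho(v'))$, and each $z \in U$ lies in $v + Q_{\rho(v)}$ for some $v \in V$ with $\rho(v) \geq \rho(z)$.

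\begin{lemma}[Covering lemma]\label{covering}
Let $E \subseteq X^k$ be a Borel set on which $0 < R < \infty$. For $\omega \in E$ put
\[ S(\omega) := \{v \in E_\omega \cap Q_{R(\omega)} : R(\omega + v) \leq R(\omega)\}. \]
If $|S(\omega)| \leq \theta R(\omega)^2$ for all $\omega \in E$, then $\lambda(E) \leq \theta\lambda(W)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $R$ takes finitely many values on $E$, the largest being $T_0$. Given $\omega_0 \in X^k$, take a $\rho$-net $V$ for $E_{\omega_0} \cap Q_T$, where $\rho(v) := R(\omega_0 + v)$. The squares $v + Q_{\rho(v)/2}$, $v \in V$, are disjoint and lie in $W_{\omega_0}$. Therefore
\[ |E_{\omega_0} \cap Q_T| \leq \sum_{v \in V} |S(\omega_0 + v)| \leq \theta\sum_{v \in V}\rho(v)^2 \leq \theta|W_{\omega_0} \cap Q_{T+T_0}|. \]
Now apply \eqref{average} and let $T \rightarrow \infty$.
\end{proof}

Our first application is a bound of Szemer\'edi--Trotter type.

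\begin{lemma}[Rich progressions]\label{rich}
Suppose that $4/k \leq \sigma \leq 1$, and that $A$ is open with measure $\alpha \leq \sigma/100$. Then the set $E$ of $k$-tuples with at least $\sigma k$ coordinates in $A$ satisfies $\lambda(E) \leq C\sigma^{-6}\alpha^2/k$.
\end{lemma}

\begin{proof}
We may assume that $\alpha > 0$. Take $\delta := \sigma/4$ and $\gamma := 24\alpha/\delta$, so that $\mu(A^*) \leq \delta/2$. By pairwise independence and Chebyshev's inequality, $\lambda(W) \leq 2/(\delta k)$.

Let $\omega \in E$ and $R := R(\omega)$, which is positive. If $v \in S(\omega)$, then $L_jv \in A_{x_j} \cap [-R,R]$ for at least $3\delta k$ light indices $j$. Pairing the first $\lfloor \delta k\rfloor$ of these with the last $\lfloor \delta k\rfloor$ in all ways gives at least $\delta^2k^2/4$ pairs $(i,j)$ with $u_j - u_i \geq \delta$. By \eqref{jacobian} and \eqref{light}, a given pair arises for a set of $v$ of area at most $\gamma^2R^2/\delta$. Hence $|S(\omega)| \leq 4\delta^{-3}\gamma^2R^2$, and Lemma \ref{covering} gives $\lambda(E) \leq 8\delta^{-4}\gamma^2/k$.
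\end{proof}

\begin{corollary}\label{richN}
Suppose that $4/k \leq \sigma \leq 1$, and that $B \subseteq \Z/N\Z$ has size at most $\sigma N/200$. Then the number of pairs $(x,d)$ such that $x + jd \in B$ for at least $\sigma k$ indices $j$ is at most $C\sigma^{-6}|B|^2/k + o(N^2)$.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of sets exceeding the main term by a fixed multiple of $N^2$. The indicator function of the condition on $(x,d)$ is a fixed multilinear polynomial in the $1_B(x+jd)$. So Proposition \ref{transfer}, with $\eta$ small enough, produces a counterexample to Lemma \ref{rich}.
\end{proof}

\emph{Remark.} A stronger form of Corollary \ref{richN} follows from \cite{lewko}. We have argued directly because we need the bound in $k$-systems as well.

\section{From long progressions to short ones}

The next proposition is the heart of the paper. It bounds $(k-1)$ times the number of $k$APs by a count of 3APs, with no loss in the constant.

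\begin{proposition}\label{key}
For each $\epsilon > 0$ there is a $K$ with the following property. Let $k \geq K$, and let $A$ be an open set of measure $\alpha \in (0,1/K]$ in a $k$-system. Then there are an open set $A^*$ with $\mu(A^*) \leq K\alpha$ and an index $i \leq k-3$ such that
\[ (k-1)\lambda(A^k) \leq \lambda(Y_i) + \epsilon\alpha^2, \]
where $Y_i := \{\omega : x_i \in A,\ x_{i+1} \in A,\ x_{i+2} \in A^*\}$.
\end{proposition}

We shall need an almost-orthogonality estimate. It is an elementary form of the familiar $L^2$ smoothing property of the Radon transform, and is used much as the high-frequency estimate is used by Guth, Solomon and Wang \cite{gsw}.

\begin{lemma}\label{smoothing}
Let $R,w,\kappa > 0$. For each $j$ let $G_j$ be a compactly supported Lipschitz function on $\R$ with derivative $g_j$, and suppose that $\|g_j\|_\infty \leq C$, $\|g_j\|_1 \leq Cw$ and $\|G_j\|_1 \leq C\kappa w^2$. Then
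\[ \int_{Q_R} \big|\E_j\, g_j(L_jv)\big|^2\,dv \leq C\big(\kappa^{1/2}w^2 + Rw/k\big). \]
\end{lemma}

\begin{proof}
Take a smooth $\phi : \R^2 \rightarrow [0,1]$ which equals $1$ on $Q_R$, is supported on $Q_{2R}$, and has $|\nabla\phi| \leq C/R$. The integral is at most $\E_{i,j}I_{ij}$, where $I_{ij} := \int \phi(v)g_i(L_iv)g_j(L_jv)\,dv$.

The coordinates $(L_iv, b-a)$ have Jacobian one, and using them we see that $|I_{ij}| \leq CRw$. If $\tau := |u_i - u_j| > 0$ we may instead use the coordinates $(y,z) = (L_iv,L_jv)$. In these $dv = \tau^{-1}dy\,dz$ and $|\partial\phi/\partial y| \leq C/(R\tau)$, so an integration by parts in $y$ gives
\[ |I_{ij}| \leq \frac{C}{R\tau^2}\|G_i\|_1\|g_j\|_1 \leq \frac{C\kappa w^3}{R\tau^2}. \]
Use the first bound when $\tau \leq \tau_0 := \kappa^{1/2}w/R$ and the second otherwise. The result is
\[ \E_{i,j}|I_{ij}| \leq CRw(\tau_0 + 1/k) + \frac{C\kappa w^3}{R\tau_0}, \]
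which is the required estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\delta > 0$ be small in terms of $\epsilon$, and put
\[ \kappa := \delta^{18}, \qquad D := 100/\kappa, \qquad \ell_0 := \lceil \kappa^{-1}\delta^{-2}\rceil, \qquad \gamma := D^{-2\ell_0 - 2}. \]
None of these depends on $k$. Choose $K \geq 12/\gamma$ so large that our hypotheses give $\alpha \leq \gamma\delta/1200$ and $\gamma k \geq \kappa^{-1/2}$. We use the notation of \S\ref{scales} with these values of $\gamma$ and $\delta$; in particular this defines $A^*$. Write $\Omega := A^k$ and $w(\omega) := \gamma R(\omega)$. Lemma \ref{rich}, applied to $A$ and to $A^*$, shows that
\begin{equation}\label{apriori}
\lambda(\Omega) \leq C\alpha^2/k, \qquad \gamma^2\lambda(W) \leq C\delta^{-6}\alpha^2/k.
\end{equation}

\emph{Step 1: most terms lie in dense clumps.} Say that $x$ is \emph{$s$-deep} if $m(x,r) \geq r$ for all $r \leq s$. Let $E$ be the set of $\omega \in \Omega$ for which at least $2\delta k$ coordinates are not $\kappa w(\omega)$-deep. We claim that $\lambda(E) \leq C\delta\alpha^2/k$.

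Fix $\omega \in E$, and write $R = R(\omega)$ and $w = w(\omega)$. For light $j$ let $Z_j$ be the set of $t \in A_{x_j} \cap [-R,R]$ for which $x_j + t$ is not $\kappa w$-deep. If $v \in S(\omega)$ then $w(\omega + v) \leq w$, and so $L_jv \in Z_j$ for at least $\delta k$ light indices $j$.

Each point of $Z_j$ is the centre of an interval $I \subseteq [-2R,2R]$ with $|I| \leq 2\kappa w$ and $|I \cap A_{x_j}| < |I|/2$. By Besicovitch's theorem, a countable family of these intervals covers $Z_j$ with bounded overlap. Summing over this family, define
\[ g_j := \sum_I \Big( 1_{I \cap A_{x_j}} - \frac{|I \cap A_{x_j}|}{|I \setminus A_{x_j}|}1_{I \setminus A_{x_j}} \Big). \]
Each summand is bounded by $1$, has $L^1$ norm $2|I \cap A_{x_j}|$, and has a primitive which is supported on $I$ and bounded by $|I \cap A_{x_j}|$. By \eqref{light} we have $\sum_I |I \cap A_{x_j}| \leq Cw$. So, taking $g_j := 0$ when $j$ is not light, the hypotheses of Lemma \ref{smoothing} hold.

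Now $g_j \geq 0$ on $A_{x_j}$ and $g_j \geq 1$ on $Z_j$. If $v \in S(\omega)$ then $L_jv \in A_{x_j}$ for every $j$, and hence $\E_j\,g_j(L_jv) \geq \delta$. It follows that
\[ \delta^2|S(\omega)| \leq C\Big(\kappa^{1/2} + \frac{1}{\gamma k}\Big)w^2 \leq C\delta^9\gamma^2R^2. \]
The claim follows from Lemma \ref{covering} and \eqref{apriori}.

\emph{Step 2: the clumps are isolated.} For $\omega \in \Omega$ and $w = w(\omega)$, consider the annuli
\[ \{t : D^{2\ell-1}w < |t| \leq D^{2\ell+1}w\}, \qquad 1 \leq \ell \leq \ell_0. \]
They are disjoint subsets of $[-R(\omega),R(\omega)]$. If $j$ is light then, by \eqref{light}, at most $1/\kappa$ of them meet $A_{x_j}$ in measure $\kappa w$ or more. Call $\ell$ \emph{crowded} for $\omega$ if the $\ell$th annulus does so for at least $\delta k$ light indices $j$. Each $\omega$ has at most $1/(\kappa\delta) \leq \delta\ell_0$ crowded values. We may therefore fix an $\ell$ which is crowded only on a subset of $\Omega$ of measure at most $\delta\lambda(\Omega)$.

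Put $r = r(\omega) := D^{2\ell}w(\omega)$, so that
\begin{equation}\label{rw}
w \leq r/D^2 \qquad \mbox{and} \qquad \gamma r \leq w/D^2.
\end{equation}
Say that $j$ is \emph{good} for $\omega$ if it is light and
\begin{equation}\label{good}
m(x_j,\kappa w) \geq \kappa w, \qquad m(x_j,Dr) - m(x_j,r/D) < \kappa w,
\end{equation}
and \emph{bad} otherwise. Let $\Omega'$ be the set of $\omega \in \Omega$ with at most $4\delta k$ bad indices. By Step 1, the choice of $\ell$ and \eqref{apriori},
\begin{equation}\label{discard}
\lambda(\Omega \setminus \Omega') \leq C\delta\alpha^2/k.
\end{equation}

Call $i$ \emph{safe} for $\omega$ if, in every interval of indices containing $i$, fewer than one tenth of the indices are bad. The unsafe indices can be covered by intervals violating this condition in such a way that no index is covered three times. So each $\omega \in \Omega'$ has at most $80\delta k$ unsafe indices.

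\emph{Step 3: two consecutive clumps determine the rest.} For $\omega \in \Omega'$ and $i \leq k-3$ define
\[ E_j(\omega) := A_{x_j} \cap [-r,r], \qquad P_i(\omega) := \{v : L_iv \in E_i(\omega),\ L_{i+1}v \in E_{i+1}(\omega)\}. \]
Suppose that $\omega$ and $\omega' = \omega + v$ both lie in $\Omega'$. Write $w,r$ and $w',r'$ for their parameters, and suppose that $\|v\|_\infty > \max(r,r')$ and that $i$ is safe for both. We claim that
\begin{equation}\label{disjoint}
P_i(\omega) \cap (v + P_i(\omega')) = \emptyset.
\end{equation}
The point is that two progressions which meet and then drift apart must pass through one another's empty annuli.

Suppose that \eqref{disjoint} fails. By symmetry we may assume that $w \leq w'$. Writing $t_j := L_jv$, we have $x'_j = x_j + t_j$ and $|t_i|,|t_{i+1}| \leq 2r'$. Since $i$ is good for both tuples, \eqref{good} and \eqref{light} give
\[ \kappa w' \leq m(x'_i,\kappa w') \leq m(x_i,3r') \leq \max(3\gamma r', w). \]
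But $3\gamma r' < \kappa w'$ by \eqref{rw}. Hence $\kappa w' \leq w$, or equivalently $r' \leq Dr/100$. So $|t_i| \leq Dr/50$, and the real progression $(t_j)$ has step at most $Dr/25$.

There is an interval of indices $J \ni i$ in which at least one fifth of the indices satisfy
\begin{equation}\label{window}
r/4 \leq |t_j| \leq Dr/2.
\end{equation}
Indeed, if $\|v\|_\infty \leq Dr/2$ we take all the indices. Supposing for instance that $|t_0| = \|v\|_\infty$, we have $|t_j| \geq (1-2u_j)\|v\|_\infty \geq r/4$ whenever $u_j \leq 3/8$. If instead $\|v\|_\infty > Dr/2$, we move from $i$ towards an end at which $|t_j| > Dr/2$, and let $j^*$ be the last index before $|t_j|$ first exceeds $Dr/2$. Then $|t_{j^*}| \geq Dr/2 - Dr/25$. Taking $J$ to run from $i$ to $j^*$, we see that \eqref{window} holds on the half of $J$ nearer to $j^*$.

As $i$ is safe for both tuples, some $j$ satisfying \eqref{window} is good for both. The first part of \eqref{good} for $\omega'$ says that $A_{x_j}$ has measure at least $\kappa w' \geq \kappa w$ within distance $\kappa w'$ of $t_j$. Since $\kappa w' \leq w \leq r/D^2$, all these points satisfy $r/D < |t| \leq Dr$. This contradicts the second part of \eqref{good} for $\omega$, and \eqref{disjoint} is proved.

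\emph{Step 4: counting.} Let $\omega \in \Omega'$, and let $i \leq k-3$ be safe. Then $i+2$ is good. If $v \in P_i(\omega)$ then $|L_{i+2}v| = |2L_{i+1}v - L_iv| \leq 3r$, and so
\[ m(x_{i+2} + L_{i+2}v, 4r) \geq \kappa w > 4\gamma r/3. \]
Therefore
\begin{equation}\label{inY}
\omega + P_i(\omega) \subseteq Y_i.
\end{equation}

Put $h := \lceil \delta^{1/2}k\rceil$, and let $H$ consist of the first $h$ and the last $h$ elements of $\{0,\dots,k-3\}$. Let $e$ be the minimum of $|E_j(\omega)|$ over $j \leq h$, and let $e'$ be its minimum over $j \geq k-2-h$. Applying \eqref{jacobian} to the two indices at which these minima occur, we get
\[ |\Omega_\omega \cap Q_r| \leq (1 + C\delta^{1/2})ee' \leq (1 + C\delta^{1/2})\frac{e^2 + e'^2}{2}. \]
On the other hand, \eqref{jacobian} gives $|P_i(\omega)| = (k-1)|E_i(\omega)||E_{i+1}(\omega)|$. This is at least $(k-1)e^2$ on the first half of $H$ and at least $(k-1)e'^2$ on the second. Each half contains at most $80\delta^{1/2}h$ unsafe indices, so
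\begin{equation}\label{cell}
(k-1)|\Omega_\omega \cap Q_r| \leq \frac{1 + C\delta^{1/2}}{2h}\sum_{\substack{i \in H \\ i \text{ safe}}}|P_i(\omega)|.
\end{equation}

Let $\Omega''$ be a Borel subset of $\Omega'$ on which $r$ takes finitely many values. There is then a $T_0$ such that $P_i(\omega) \subseteq Q_{T_0}$ for all $i$ and all $\omega \in \Omega''$. Given $\omega_0 \in X^k$, take a $\rho$-net $V$ for $\Omega''_{\omega_0} \cap Q_T$, where $\rho(v) := r(\omega_0 + v)$. For fixed $i$, consider the sets $v + P_i(\omega_0 + v)$ with $v \in V$ and $i$ safe for $\omega_0 + v$. They are disjoint by \eqref{disjoint}, and they lie in $(Y_i)_{\omega_0} \cap Q_{T+T_0}$ by \eqref{inY}. Summing \eqref{cell} over the net, we obtain
\[ (k-1)|\Omega''_{\omega_0} \cap Q_T| \leq (1 + C\delta^{1/2})\,\E_{i \in H}|(Y_i)_{\omega_0} \cap Q_{T+T_0}|. \]
Apply \eqref{average}, let $T \rightarrow \infty$, and then let $\Omega''$ increase to $\Omega'$. Using \eqref{discard} and the fact that $\lambda(Y_i) \leq \alpha^2$, we arrive at
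\[ (k-1)\lambda(\Omega) \leq \E_{i \in H}\lambda(Y_i) + C\delta^{1/2}\alpha^2. \]
This proves the proposition if $\delta$ is small enough.
\end{proof}

\begin{corollary}\label{keyN}
For each $\epsilon > 0$ there is a $K$ with the following property. If $k \geq K$ and $A \subseteq \Z/N\Z$ has size $n \leq N/K$, then there is a set $S$ with $|S| \leq Kn$ and
\[ (k-1)T_k(A) \leq \#\{(x,y) \in A^2 : 2y - x \in S\} + \epsilon n^2 + o(N^2). \]
\end{corollary}

\begin{proof}
Let $K$ be twice the constant of Proposition \ref{key}. Suppose that, for some fixed $k \geq K$, sets $A_N$ violate the inequality by a fixed multiple of $N^2$, whichever $S$ is used. We may assume that their densities converge, and the limit is positive because $T_k(A_N) \leq |A_N|^2$.

Apply Proposition \ref{transfer} with $\eta$ small, then Proposition \ref{key}, and take $B = A^*$. For large $N$ we get functions $h_N$ with values in $[0,1]$ such that $\sum_z h_N(z) \leq \lfloor K|A_N|\rfloor$ and
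\[ (k-1)T_k(A_N) \leq \sum_{x,y \in A_N}h_N(2y-x) + \epsilon|A_N|^2 + O_{k,\epsilon}(\eta N^2). \]
The sum does not decrease if we replace $h_N$ by $1_S$, where $S$ consists of the $\lfloor K|A_N|\rfloor$ residues with the most representations as $2y - x$. For small $\eta$ this is a contradiction.
\end{proof}

\section{Structure, rectification and $k$APs}

We need two known results. The first is contained in \cite[Proposition 3.2]{gs} together with the estimates for $S_2$ and $S_3$ in the proof of \cite[Lemma 4.3]{gs}.

\begin{proposition}[Green--Sisask]\label{decomp}
For each $\eta > 0$ there is a $K$ such that every $B \subseteq \Z/N\Z$, $N \geq 5$, has disjoint subsets $B_1,\dots,B_m$ with the following properties. We have $|B_i - B_i| \leq K|B_i|$ for each $i$, and all but at most $\eta|B|^2$ of the 3APs in $B$ lie within a single $B_i$.
\end{proposition}

The second is the rectification theorem of Bilu, Lev and Ruzsa \cite{blr}; see \cite{gr} for explicit bounds.

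\begin{theorem}[Rectification]\label{rectify}
For each $K$ there is a $\beta > 0$ such that every $B \subseteq \Z/N\Z$ with $|B - B| \leq K|B|$ and $|B| \leq \beta N$ has an affine image in $[-N/100,N/100]$.
\end{theorem}

When constants may depend on $k$, these combine just as in \cite{bgsz,gs}.

\begin{lemma}\label{fixedk}
For each $k \geq 3$ and $\epsilon > 0$ there is a $K = K(k,\epsilon)$ such that every $A \subseteq \Z/N\Z$ of size $n \leq N/K$ has a subset $A'$ with $|A' - A'| \leq Kn$ and
\[ (k-1)T_k(A) \leq n|A'| + \epsilon n^2 + kn. \]
\end{lemma}

\begin{proof}
Apply Proposition \ref{decomp} to $A$ with $\eta = \epsilon/k^2$. A $k$AP in $A$ which does not lie within a single $B_i$ has three consecutive terms which do not, so there are at most $k\eta n^2$ such progressions. If $n/N$ is small enough, Theorem \ref{rectify} and \eqref{Mk} give $T_k(B_i) \leq |B_i|^2/(k-1) + |B_i|$. Sum over $i$, and let $A'$ be the largest $B_i$ (or the empty set if $m = 0$).
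\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Let $K_1$ be the constant of Corollary \ref{keyN} for $\epsilon/2$. Lemma \ref{fixedk} deals with the finitely many $k < K_1$. For larger $k$ take the set $S$ of that corollary, and apply Proposition \ref{decomp} to $A \cup S$ with $\eta = \frac{1}{2}\epsilon(K_1+1)^{-2}$. Each pair counted in the corollary gives a 3AP $(x,y,2y-x)$ in $A \cup S$, and so
\[ (k-1)T_k(A) \leq \sum_i |A \cap B_i|^2 + \epsilon n^2 + o(N^2). \]
Let $A'$ be the largest of the sets $A \cap B_i$. The sum is at most $n|A'|$. Also $|A' - A'| \leq K_2(K_1+1)n$, where $K_2$ is the constant from Proposition \ref{decomp}, which depends only on $\epsilon$.
\end{proof}

It follows that a set with as many progressions as an interval is concentrated on a short arc.

\begin{lemma}[Approximate structure]\label{approx}
Suppose that $A \subseteq \Z/N\Z$ has size $n \geq 1$ and that $T_k(A) \geq M_k(n)$.
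\begin{enumerate}
\item There is a $c_k > 0$, depending only on $k$, such that if $n \leq c_kN$ then some affine image of $A$ has at most $n/(4k^3)$ elements outside $[-N/100,N/100]$.
\item For each $\epsilon \in (0,1/2)$ there is a $c(\epsilon) > 0$, independent of $k$, such that if $c_kN \leq n \leq c(\epsilon)N$ and $N \geq N_0(k,\epsilon)$ then some affine image of $A$ has at most $\epsilon n$ elements outside $[-N/100,N/100]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Mk} we have $(k-1)T_k(A) \geq n^2$.

(i) If $n < 8k^4$, Dirichlet's approximation theorem places a dilate of the whole of $A$ in the interval, since $N \geq 1/c_k$ is large. Otherwise Lemma \ref{fixedk} with $\epsilon = 1/(8k^3)$ gives $|A'| \geq n - n/(4k^3)$ and $|A' - A'| \leq 2K|A'|$. Now apply Theorem \ref{rectify} to $A'$.

(ii) Apply Theorem \ref{inverse} with $\epsilon/2$ in place of $\epsilon$. As $n \geq c_kN$, the term $o(N^2)$ is eventually at most $\epsilon n^2/2$. So $|A'| \geq (1-\epsilon)n$ and $|A' - A'| \leq 2K|A'|$ with $K$ depending only on $\epsilon$, and we use Theorem \ref{rectify} again.
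\end{proof}

\section{From approximate to exact structure}

The argument of \cite[\S 5]{gs} disposes of the stray elements once their proportion is small in terms of $k$.

\begin{lemma}\label{finish}
Suppose that $N > k$, and that $A \subseteq \Z/N\Z$ has size $n$ and at most $n/(4k^3)$ elements outside $I := [-N/50,N/50]$. Then $T_k(A) \leq M_k(n)$, and equality implies that $\{2x : x \in A\} \subseteq [-N/5,N/5]$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of $x \in A$ with $\|2x/N\| \leq 1/5$, and put $t := |A \setminus A'|$. Then $T_k(A') \leq M_k(n-t)$. If two terms of a 3AP lie in $I$, the remaining term $x$ satisfies $\|2x/N\| \leq 6/50$. So a $k$AP in $A$ with a term in $A \setminus A'$ has, at some other index, a term in $A \setminus I$. Two terms and their indices determine a progression, so there are at most $k^2t \cdot n/(4k^3)$ of these. By \eqref{Mk},
\[ T_k(A) \leq M_k(n-t) + \frac{tn}{4k} \leq M_k(n) - \frac{tn}{4k}. \qedhere \]
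\end{proof}

Lemma \ref{approx} (ii) leaves a proportion $\epsilon$ of stray elements, and $\epsilon$ must not depend on $k$. We bridge the gap by an iteration in the manner of De Giorgi, based on the following observation.

\begin{lemma}\label{escape}
Let $0 < \theta \leq 1/50$ and $0 < \sigma \leq 1/4$. If a $k$AP $(y_j)$ in $\T$ has a term with $\|y_j\| > \theta + \sigma$, then $\|y_j\| > \theta$ for at least $\sigma k$ indices $j$.
\end{lemma}

\begin{proof}
Let $d$ be the common difference. If $\|d\| \leq 1/k$, take the indices within $\sigma k$ of the given one. Otherwise there is a positive integer $h \leq k/2$ with $\|hd\| > 1/25$: take $h = 1$ if $\|d\| > 1/25$, and $h = \lfloor 1/(25\|d\|)\rfloor + 1$ if not. Each of the $k-h$ pairs $y_j,y_{j+h}$ then contains a term with $\|y\| > \theta$, and this gives at least $k/4$ indices.
\end{proof}

\begin{lemma}\label{iterate}
There are absolute constants $\epsilon_0 \in (0,1/2)$ and $k_0$ such that the following holds for $k \geq k_0$ and $N \geq N_0(k)$. Suppose that $A \subseteq \Z/N\Z$ has size $n \geq c_kN$, that $T_k(A) \geq M_k(n)$, and that at most $\epsilon_0n$ elements of $A$ lie outside $[-N/100,N/100]$. Then at most $n/(4k^3)$ lie outside $[-N/50,N/50]$.
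\end{lemma}

\begin{proof}
For $\ell \geq 0$ put
\[ \theta_\ell := \frac{1}{50} - \frac{2^{-\ell}}{100}, \qquad \sigma_\ell := \theta_{\ell+1} - \theta_\ell = \frac{2^{-\ell}}{200}, \]
and let $B_\ell$ be the set of $x \in A$ with $\|x/N\| > \theta_\ell$. Write $|B_\ell| = b_\ell n$. We show that the bound $b_\ell \leq \epsilon_02^{-7\ell}$, which holds for $\ell = 0$, passes from $\ell$ to $\ell + 1$ as long as $2^\ell \leq k^{1/2}$.

For suitable $\epsilon_0$ and $k_0$ we have $|B_\ell| \leq \sigma_\ell N/200$ and $\sigma_\ell \geq 4/k$. By Lemma \ref{escape}, a progression in $A$ which meets $B_{\ell+1}$ has at least $\sigma_\ell k$ terms in $B_\ell$. Corollary \ref{richN} therefore gives
\[ M_k(n) \leq T_k(A) \leq M_k(n - |B_{\ell+1}|) + C2^{6\ell}|B_\ell|^2/k + o(N^2). \]
By \eqref{Mk} and the assumption $n \geq c_kN$, it follows that
\[ b_{\ell+1} \leq C2^{6\ell}b_\ell^2 + o(1) \leq C\epsilon_0^22^{-8\ell} + o(1). \]
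This is at most $\epsilon_02^{-7(\ell+1)}$ if $\epsilon_0$ is a small enough absolute constant and $N$ is large in terms of $k$.

We thus reach an $\ell$ with $2^\ell > k^{1/2}$ and $b_\ell \leq \epsilon_0k^{-7/2} \leq 1/(4k^3)$. Since $\theta_\ell < 1/50$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $c$ be the least of $1/5$, $c(\epsilon_0)$ and the numbers $c_k$ with $3 \leq k < k_0$. Let $1 \leq n \leq cN$, and let $A$ attain $M_k(n,N)$. Comparison with an interval shows that $T_k(A) \geq M_k(n)$.

If $n \leq c_kN$, then by Lemma \ref{approx} (i) an affine image of $A$ satisfies the hypothesis of Lemma \ref{finish}. If $n > c_kN$ then $k \geq k_0$, and the same is true by Lemmas \ref{approx} (ii) and \ref{iterate}. In either case $T_k(A) = M_k(n)$, and $A$ has an affine image in $[-N/5,N/5]$. The corresponding set of integers has the same number of progressions.
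\end{proof}

\section{Some remarks on the functions $M_k(\alpha)$}\label{remarks}

The continuous model also gives information at larger densities, including for Croot's function $M_3$.

\begin{theorem}\label{monotone}
For each $k \geq 3$, the function $M_k(\alpha)/\alpha^2$ is nondecreasing on $(0,1]$.
\end{theorem}

The proof uses a rescaled form of the flow of Brascamp, Lieb and Luttinger \cite{bll}. A flow of this kind was used on the circle by Christ and Iliopoulou \cite{ci}.

\begin{proof}
Let $E \subseteq \R$ be a finite union of compact intervals of positive length. Starting from $E^1 = E$, define $E^s$ for $s \geq 1$ by letting each component expand about its midpoint, its length growing in proportion to $s$, and by merging components when they touch. Each component $J$ of $E^s$ satisfies $|E \cap J| = |J|/s$. The endpoints of a longer interval move faster, so $E \subseteq F$ implies $E^s \subseteq F^s$.

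For any such sets $E_0,\dots,E_{k-1}$, the quantity
\begin{equation}\label{flow}
s^{-2}|\{v : L_jv \in E_j^s \mbox{ for all } j\}|
\end{equation}
is continuous and nondecreasing in $s$. Indeed, between mergers it is a sum of areas $|\{v : |L_jv - a_j/s| \leq \ell_j \mbox{ for all } j\}|$ with $a_j,\ell_j$ fixed. Each is the area of the slice at height $1/s$ of a convex subset of $\R^3$ symmetric about the origin, and so is nondecreasing by the Brunn--Minkowski inequality.

Now let $A$ be an open set of measure $\alpha$ in a $k$-system, and suppose that $s\alpha < 1$. Let $B$ be the set of $x$ such that $0 \in E^s$ for some $E \subseteq A_x$ as above. Then $B$ is open, and $B_x$ is the union of the sets $E^s$ along an increasing sequence of sets $E$ exhausting $A_x$.

By the ergodic theorem, for almost every $x$, all intervals which meet $[-T,T]$ and in which $A_x$ has density at least $1/s$ lie in $[-T',T']$, where $T'/T \rightarrow 1$ as $T \rightarrow \infty$. Hence $|B_x \cap [-T,T]| \leq s\,m(x,T')$, which gives $\mu(B) \leq s\alpha$. Similarly, applying \eqref{flow} to sets $E_j$ exhausting $A_{x_j} \cap (-T,T)$, we find for almost every $\omega$ that
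\[ |(B^k)_\omega \cap Q_{T'}| \geq s^2|(A^k)_\omega \cap Q_T|. \]
By \eqref{average} and bounded convergence, $\lambda(B^k) \geq s^2\lambda(A^k)$.

Finally, apply Proposition \ref{transfer} to extremal sets of size $\lfloor \alpha N\rfloor$, and use this $B$. The functions $h_N$ have mean at most $s\alpha + O_s(\eta)$ and $k$AP density at least $s^2M_k(\alpha) - O_s(\eta)$. Selecting each $x$ independently with probability $h_N(x)$ gives sets with the same properties. As $M_k$ is nondecreasing and Lipschitz, letting $\eta \rightarrow 0$ yields $M_k(s\alpha) \geq s^2M_k(\alpha)$, and the case $s\alpha = 1$ follows by continuity.
\end{proof}

Consequently there is a threshold $\alpha_k$ such that $M_k(\alpha) = \alpha^2/(k-1)$ precisely when $\alpha \leq \alpha_k$. An interval of density greater than $1/2$ has a positive proportion of extra progressions with common difference close to $N/2$. Together with Corollary \ref{maincor}, this shows that
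\[ c \leq \alpha_k \leq 1/2 \qquad \mbox{for all } k \geq 3. \]
Also, pairwise independence and the one-sided Chebyshev inequality give $M_k(1/2) \leq 1/(k+1)$. So Theorem \ref{monotone} yields the explicit bounds
\[ \frac{\alpha^2}{k-1} \leq M_k(\alpha) \leq \frac{4\alpha^2}{k+1} \qquad (0 \leq \alpha \leq 1/2). \]

We have not determined any $\alpha_k$. Green and Sisask observed that $\alpha_3 \leq 1/3$, and it seems plausible that $\alpha_k = 1/2$ for large $k$. Our constant $c$ is computable but very small. Because it relies on the regularity lemma, the proof gives no useful bound for $N_0(k)$, and we do not know whether the hypothesis $N \geq N_0(k)$ can be dropped from Theorem \ref{mainthm}.

\end{document}
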